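\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.} }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\bf OPTIMAL EXPONENTS IN GRADIENT ESTIMATES FOR THE $p$-LAPLACIAN EQUATION WITH GRADIENT ABSORPTION \rm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lipschitz bounds for powers $u^\alpha$ of non-negative solutions to $\partial_tu-\Delta_pu+|\nabla u|^q=0$, $p>2$, $q>1$, are studied. The exponent of Bartier and Lauren\c cot, which tends to $1$ with the dimension, is lowered in every dimension $N\ge2$, and the best exponent valid in all dimensions is shown to be $(p-1)/p$. In a fixed dimension, the threshold for the diffusive estimate is independent of $q$ and is the reciprocal of the least growth order of non-negative ancient solutions to the $p$-Laplacian equation. For radially symmetric solutions it is the exponent of the focusing solution of Gil and V\'azquez.
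\end{abstract}

\section{Introduction}

Let $p>2$, $q>1$, and $N\ge1$. This paper is concerned with the Cauchy problem
\begin{equation}\label{vhj}
\partial_tu-\Delta_pu+|\nabla u|^q=0\ \text{ in }(0,\infty)\times\RR^N,\qquad u(0)=u_0\in\mathcal{BC}(\RR^N),\quad u_0\ge0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Bartier and Lauren\c cot \cite[Theorem~1.1]{BL} constructed a viscosity solution $u$ to \eqref{vhj}, which is also a weak solution, and considered the estimates
\begin{align}
|\nabla(u^\alpha)(t,x)|&\le C\,\|u(s)\|_\infty^{(p\alpha+2-p)/p}\,(t-s)^{-1/p},\label{ge1}\\
|\nabla(u^\beta)(t,x)|&\le C\,\|u(s)\|_\infty^{(q\beta+1-q)/q}\,(t-s)^{-1/q}.\label{ge2}
\end{align}
Here $\alpha,\beta\in(0,1)$. We say that one of these estimates \emph{holds} if it is true for all $u_0$ and all $t>s\ge0$, with $C$ depending only on $p$, $q$, $N$, and the exponent. A smaller exponent gives a stronger estimate. The main result of \cite{BL} is that they hold for $\alpha=\alpha_p$ and $\beta=\max\{\alpha_p,(q-1)/q\}$, where $\alpha_p$ can be written as
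\begin{equation}\label{thp}
\alpha_p=1-\theta_p,\qquad \frac1{\theta_p}:=p-1+\frac{(N-1)(p-2)^2}{4(p-1)}.
\end{equation}
Since $\alpha_p\to1$ as $N\to\infty$, the information obtained near the zeros of $u$ fades in high dimensions. Our first result removes this loss and identifies all the exponents which are admissible regardless of $N$.

\begin{thm}\label{th1}
Let $p>2$ and $q>1$. The estimate \eqref{ge1} holds in every dimension if and only if $\alpha\ge(p-1)/p$. The estimate \eqref{ge2} holds in every dimension if and only if
$$\beta\ge\max\Big\{\frac{p-1}p,\frac{q-1}q\Big\}.$$
In particular, the universal bound $|\nabla(u^{(q-1)/q})|\le C(p,q,N)\,t^{-1/q}$ holds in every dimension if and only if $q\ge p$.
\end{thm}

In \cite{BL} the universal bound requires $q\ge1/\theta_p$, a quantity growing linearly with $N$.

In a fixed dimension the best exponent is governed by the \emph{ancient solutions} to the $p$-Laplacian equation
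\begin{equation}\label{ple}
\partial_tU-\Delta_pU=0,
\end{equation}
by which we mean non-negative continuous weak solutions in $(-\infty,0]\times\RR^N$. We say that $U$ has \emph{growth} $\gamma$ if $U(t,x)\le C(1+|x|)^\gamma$ for all $t\le0$ and $x\in\RR^N$, and we put
$$\frac1{\alpha_*}:=\inf\{\gamma>0:\ \text{some non-constant ancient solution has growth }\gamma\}.$$
The travelling wave $c\,(x_1+t)_+^{(p-1)/(p-2)}$ shows that $\alpha_*=\alpha_*(p,N)\ge(p-2)/(p-1)$.

\begin{thm}\label{th2}
Let $p>2$, $q>1$, and $N\ge1$. The estimate \eqref{ge1} holds if $\alpha>\alpha_*$ and fails if $\alpha<\alpha_*$. The estimate \eqref{ge2} holds if $\beta>\alpha_*$ and $\beta\ge(q-1)/q$.
\end{thm}

To locate $\alpha_*$ we use the focusing solution of Gil and V\'azquez \cite{GV} (see also \cite{BV}). For $N\ge2$ there are $\nu\in(1/p,1)$ and a radially symmetric ancient solution $V$ such that, for $\ell>0$ and $t\le0$,
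\begin{equation}\label{foc}
V(\ell^{1/\nu}t,\ell x)=\ell^{\gamma_f}V(t,x),\quad \{V(t,\cdot)=0\}=\{|x|\le(-t)^\nu\},\quad \gamma_f:=\frac{p-1/\nu}{p-2}.
\end{equation}
For $N=1$ we take $\nu=1$ and $V=c\,(|x|+t)_+^{(p-1)/(p-2)}$. We set $\alpha_f:=1/\gamma_f$.

\begin{thm}\label{th3}
If $N=1$ then $\alpha_*=\alpha_f=\alpha_p=(p-2)/(p-1)$. If $N\ge2$ then
\begin{equation}\label{loc}
\alpha_f\le\alpha_*<\min\Big\{\alpha_p,\frac{p-1}p\Big\}.
\end{equation}
Moreover,
\begin{equation}\label{expo}
\limsup_{N\to\infty}\frac1N\ln\Big(\frac{p-1}p-\alpha_f\Big)\le-\frac{(p-1)\ln(p-1)-p+2}{p}<0.
\end{equation}
\end{thm}

Thus $\alpha_p$ is never optimal when $N\ge2$, and $(p-1)/p$ is exponentially close to the threshold for large $N$. Under radial symmetry, the thresholds of both estimates can be identified.

\begin{thm}\label{th4}
Within the class of radially symmetric solutions, \eqref{ge1} holds if $\alpha>\alpha_f$ and fails if $\alpha<\alpha_f$. In the same class, \eqref{ge2} holds if $\beta>\alpha_f$ and $\beta\ge(q-1)/q$, and fails if $\beta<\max\{\alpha_f,(q-1)/q\}$.
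\end{thm}

In particular, the exponent $(p-2)/(p-1)$ of \cite[Theorem~1.2]{BL} for radially non-increasing data is not admissible for general radial data when $N\ge2$.

Gil and V\'azquez expected focusing solutions to have the worst regularity, which suggests that $\alpha_*=\alpha_f$. We do not prove this equality for $N\ge2$; Theorem~\ref{th4} is its radial version and \eqref{expo} bounds the difference. For the porous medium equation, non-radial self-similar focusing solutions also occur \cite{BAA}. For $N\ge2$ we also leave open the endpoint exponents, and the validity of \eqref{ge2} without symmetry when $\beta\in[\alpha_f,\alpha_*]$ and $\beta\ge(q-1)/q$.

Among the works subsequent to \cite{BL}, local gradient estimates and Liouville theorems are proved in \cite{At1} for the equation with a gradient term and in \cite{Zh} for the $p$-heat equation on manifolds. The growth $|x|^{p/(p-1)}$ appears in a Phragm\'en--Lindel\"of theorem for ancient solutions in \cite{Za}. The local boundedness of $\partial_tU$ for solutions to \eqref{ple} is due to Lee, Lian, Yun, and Zhang \cite{LLYZ}, and we borrow their idea of combining $\partial_tU$ with a well-chosen power of $|\nabla U|$. Deducing estimates from Liouville theorems by rescaling is classical \cite{PQS}, and intersection comparison with focusing solutions goes back to Angenent and Aronson \cite{AA}.

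Section~\ref{s2} reduces the gradient estimates to a Liouville property of \eqref{ple}, and Section~\ref{s3} gives the converse and proves Theorem~\ref{th2}. Theorem~\ref{th3} is established in Sections~\ref{s4} and~\ref{s5}, and Theorems~\ref{th4} and~\ref{th1} in Section~\ref{s6}. The appendix contains the Bernstein computation.

\section{Gradient estimates}\label{s2}

For $\lambda\ge0$ and $\varepsilon\in[0,1]$ we consider continuous weak solutions to
\begin{gather}
\partial_tu-\Delta_pu+\lambda|\nabla u|^q=0,\label{El}\\
\partial_tu-\operatorname{div}\big((\varepsilon^2+|\nabla u|^2)^{(p-2)/2}\nabla u\big)=0.\label{Ee}
\end{gather}
Given $h,G>0$, the function
\begin{equation}\label{sc}
v(t,x)=h^{-1}u(t_0+h^2G^{-p}t,\ x_0+hG^{-1}x)
\end{equation}
solves the same equation with $\lambda hG^{q-p}$ in place of $\lambda$, or $\varepsilon/G$ in place of $\varepsilon$. A \emph{Lipschitz solution} is a non-negative solution in a strip $[t_1,t_2]\times\RR^N$ with $u$ and $\nabla u$ bounded. We use the following known facts.

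\begin{itemize}
\item[(F1)] For \eqref{Ee}, a bound on $u$ in a backward cylinder gives bounds on the H\"older norms of $u$ and $\nabla u$ in smaller backward cylinders, uniformly in $\varepsilon\in[0,1]$ \cite{BDGLS,DB}. The same is true for \eqref{El} given bounds on $u$, $\nabla u$, and $\lambda$, the absorption being then a bounded forcing term (\cite[Chs.~VIII--IX]{DB}, see also \cite{At2}). By Schauder theory, solutions are smooth where $\nabla u\ne0$, and a convergent sequence obeying such bounds converges with all derivatives where the gradient of its limit does not vanish.
\item[(F2)] For bounded Lipschitz $u_0\ge0$, \eqref{El} has a unique bounded viscosity solution $u^\lambda$. It is a Lipschitz solution with $|\nabla u^\lambda|\le\|\nabla u_0\|_\infty$, and the comparison principle holds \cite{BL,GGIS}. In particular $0\le u^0-u^\lambda\le\lambda\|\nabla u_0\|_\infty^q\,t$. Radial symmetry and radial monotonicity are preserved.
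\item[(F3)] Non-negative solutions to \eqref{ple} in a strip are determined by their initial data and ordered as these are, with no growth assumption. Continuous data which are $o(|x|^{p/(p-2)})$ at infinity give global solutions \cite{DH}, \cite[Ch.~XI]{DB}.
\item[(F4)] If $u$ solves \eqref{ple} for $t>0$ with bounded, compactly supported data $u_0\ge0$, then $t^{1/(p-2)}u$ is non-decreasing in $t$ \cite{BC} and $\Delta_p(u^{(p-2)/(p-1)})\ge-C(p,N)/t$ in the sense of distributions \cite{EV}.
\end{itemize}

Where $g:=|\nabla u|>0$ we put $n:=\nabla u/g$, $\Pi:=I-n\otimes n$, $A:=g^{p-2}(I+(p-2)n\otimes n)$, and
$$\LL\phi:=\partial_t\phi-\operatorname{div}(A\nabla\phi)+\lambda qg^{q-2}\nabla u\cdot\nabla\phi.$$
The next lemma is proved in the appendix. Its second inequality is the computation of \cite[Lemma~2.1]{BL}, based on an idea of B\'enilan, with the square term retained.

\begin{lem}\label{bern}
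Let $u>0$ be a smooth solution to \eqref{El} with $g>0$, let $f$ be smooth, and put $P:=\ln g-f(u)$. Up to terms $\mathcal V\cdot\nabla P$ with $\mathcal V$ locally bounded,
\begin{align}
\LL P&\le(p-1)g^p(f''+f'^2)+(p-2)f'\Delta_pu-\lambda(q-1)f'g^q,\label{b1}\\
\LL P&\le(p-1)g^p\Big(f''+\frac{f'^2}{\theta_p}\Big)-\lambda(q-1)f'g^q-g^{p-4}\Big|\Pi D^2u\,\Pi-\frac{p-2}2f'g^2\Pi\Big|^2.\label{b2}
\end{align}
\end{lem}

\begin{lem}\label{comp}
Let $T_j\to\infty$ and $\theta_j\in(0,1/(p-1)]$. Let $v_j\ge0$ solve in $[-T_j,0]\times\RR^N$ either \eqref{El} with $\lambda_j\to0$ or \eqref{Ee} with $\varepsilon_j\to0$. If $v_j(0,0)\le1$ and $|\nabla v_j|\le2v_j^{\theta_j}$, then a subsequence converges locally uniformly, together with its gradient, to an ancient solution.
\end{lem}

\pf{Proof} We have $|\nabla v_j|+|\nabla v_j|^{p-1}\le C(1+v_j)$, so $\ln(1+v_j)$ is uniformly Lipschitz in $x$. Fix $\zeta\in\mathcal C_0^\infty(\RR^N)$ with $\zeta\ge0$ and $\int\zeta=1$. Then $y_j(t):=\int(1+v_j)\zeta\,dx$ is comparable with $1+v_j(t,x)$ for bounded $x$. The weak formulation gives $|y_j'|\le Cy_j+C\lambda_jy_j^q$, the last term being absent for \eqref{Ee}. As $y_j(0)\le C$ and $\lambda_j\to0$, the $y_j$ are uniformly bounded on each bounded interval for large $j$. We conclude by (F1). \qed

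\medskip
The next lemma will show that the absorption disappears in the rescaling limit.

\begin{lem}\label{abs}
Given $\theta\in(0,1/(p-1)]$ and $\lambda_0>0$, there is $S>0$ with the following property. If $\lambda\ge\lambda_0$, no Lipschitz solution to \eqref{El} in $[-S/\lambda,0]\times\RR^N$ satisfies
$$\inf u>0,\qquad|\nabla u|\le2u^\theta,\qquad u(0,0)=|\nabla u(0,0)|=1.$$
\end{lem}

\pf{Proof} Fix $0<\theta_0<\min\{\theta,\theta_p\}$. For $\delta\in(0,1)$ put $F(u):=u^{\theta_0}+\delta u$ and $f:=\ln F$. Then $\theta_0\le uf'\le1$ and $f''\le0$. The quantity $u^2(f''+f'^2/\theta_p)$ is at most $1/\theta_p$ and is a continuous function of $\rho:=\delta u^{1-\theta_0}$ alone. It is negative at $\rho=0$, hence for $\rho\le\rho_0$, with $\rho_0>0$ independent of $\delta$.

Suppose that $u$ exists and let $T:=S/\lambda$. The supremum of $(t+T)g/F(u)$ is finite and at least $T/2$. By (F1) we may replace $u$ by a limit of space translates and assume that it is attained, at a point $(t_0,x_0)$ with $t_0>-T$. At this point $\nabla P=0$, $\LL P\ge-1/(t_0+T)$, and
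\begin{equation}\label{a1}
F(u)/2\le g\le2u^\theta,\qquad (t_0+T)\,g^q\ge T\,(F(u)/2)^q.
\end{equation}
By \eqref{b2},
$$\frac1{t_0+T}\ge\lambda(q-1)\theta_0\frac{g^q}u-(p-1)g^p\Big(f''+\frac{f'^2}{\theta_p}\Big).$$
If $\rho\le\rho_0$ we drop the last term. Otherwise $u\ge(\rho_0/\delta)^{1/(1-\theta_0)}$, so that $u\ge1$ and $g\ge1/2$ for small $\delta$. The ratio of the subtracted term to the first one is then at most
$$C\lambda_0^{-1}g^{p-q}u^{-1}\le C\lambda_0^{-1}u^{\theta(p-q)_+-1}.$$
Since $q>1$, the last exponent is negative, and we fix $\delta$ so small that the ratio is at most $1/2$. In both cases \eqref{a1} yields $1\ge cS\,F(u)^q/u$. But $u^{\theta_0}+\delta u\le4u^\theta$ confines $u(t_0,x_0)$ to a compact subset of $(0,\infty)$ independent of $S$. This is a contradiction for large $S$. \qed

\medskip
For $\theta\in(0,1/(p-1)]$, let $\cS_\theta$ be the set of ancient solutions $U$ such that
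$$|\nabla U|\le U^\theta,\qquad U(0,0)=|\nabla U(0,0)|=1.$$

\begin{prop}\label{main}
Assume that $\cS_\theta=\emptyset$. There is $C=C(p,q,N,\theta)$ such that, for all $\lambda\ge0$, every Lipschitz solution $u\le M$ to \eqref{El} in $[0,T]\times\RR^N$ satisfies
\begin{align}
t\,|\nabla u|^p&\le CM^{2-p\theta}u^{p\theta},\label{m1}\\
\lambda t\,|\nabla u|^q&\le CM^{1-q\theta}u^{q\theta}\qquad\text{if }q\theta\le1.\label{m2}
\end{align}
\end{prop}

\pf{Proof} Adding a small constant and using \eqref{sc}, we may assume that $\inf u>0$ and $M=1$. Let $\Phi:=t^{1/p}gu^{-\theta}$ in the case of \eqref{m1}, and $\Phi:=(\lambda t)^{1/q}gu^{-\theta}$ in the case of \eqref{m2}. If the estimate is false, there are solutions $u_j$, with coefficients $\bar\lambda_j$, for which the finite numbers $\sup\Phi_j$ tend to infinity. Choose $(t_j,x_j)$ where $\Phi_j\ge(1-1/j)\sup\Phi_j$. Define $v_j$ by \eqref{sc} at this point, with $h=u_j(t_j,x_j)\le1$ and $G=|\nabla u_j(t_j,x_j)|$.

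Then $v_j$ solves \eqref{El} with $\lambda_j:=\bar\lambda_jhG^{q-p}$ for $-\tau_j\le t\le0$, where $\tau_j:=t_jG^p/h^2$. Also $v_j(0,0)=|\nabla v_j(0,0)|=1$ and
\begin{equation}\label{cj}
|\nabla v_j|\le c_j(t)\,v_j^\theta,\qquad c_j(t):=(1-1/j)^{-1}(1+t/\tau_j)^{-1}.
\end{equation}
Note that $c_j\le2$ on $[-\tau_j/4,0]$ for $j\ge3$. In the first case $\tau_j=\Phi_j(t_j,x_j)^ph^{p\theta-2}\to\infty$, because $p\theta\le2$. In the second case $\lambda_j\tau_j=\Phi_j(t_j,x_j)^qh^{q\theta-1}\to\infty$.

If $\lambda_j\ge\lambda_0>0$ along a subsequence, then $\lambda_j\tau_j\to\infty$ in both cases, contradicting Lemma~\ref{abs}. Hence $\lambda_j\to0$, and so $\tau_j\to\infty$ in both cases. Lemma~\ref{comp} and \eqref{cj} now produce an element of $\cS_\theta$, a contradiction. \qed

\section{Ancient solutions}\label{s3}

For $0<\gamma<p/(p-2)$ we write $\sigma:=p-(p-2)\gamma>0$. We first approximate ancient solutions by compactly supported ones.

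\begin{lem}\label{app}
Let $U$ be an ancient solution with $U\le CR^\gamma$ in $[-R^\sigma,0]\times B_R$ for all $R\ge1$. Fix $\delta\in(0,\sigma)$ and a radial $\zeta\in\mathcal C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. Put $T_R:=R^{\sigma-\delta}$ and let $u_R$ solve \eqref{ple} with $u_R(-T_R,x)=\zeta(x/R)U(-T_R,x)$. Then $u_R\to U$ and $\nabla u_R\to\nabla U$ locally uniformly as $R\to\infty$. Consequently,
\begin{equation}\label{mono}
\partial_tU\ge0,\qquad\Delta_p\big(U^{(p-2)/(p-1)}\big)\ge0\ \text{ in }\{U>0\}.
\end{equation}
\end{lem}

\pf{Proof} Applying (F1) to $R^{-\gamma}U(R^\sigma t,Rx)$ gives $|\nabla U|\le CR^{\gamma-1}$ in $[-R^\sigma,0]\times B_{2R}$. Hence $|\nabla u_R|\le CR^{\gamma-1}$ by (F2), and $0\le u_R\le U$ by (F3). In $[-T_R,0]\times B_R$, the difference $D:=U-u_R$ vanishes initially and solves $\partial_tD=\operatorname{div}(\bar A\nabla D)$, where $\bar A$ is symmetric and
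$$0\le\bar A\le CR^{(\gamma-1)(p-2)}I=CR^{2-\sigma}I.$$
Let $E(r):=\sup_{-T_R\le t\le0}\int_{B_r}D^2dx$. Testing with $D$ times the square of a cut-off gives
$$E(r)\le CR^{2-\delta}(r'-r)^{-2}E(r'),\qquad r<r'\le R.$$
After $k$ equal steps, $E(R/2)\le C(Ck^2R^{-\delta})^kR^{N+2\gamma}$, which tends to zero if $k\delta>N+2\gamma$. The convergence follows by (F1), and \eqref{mono} by (F4), since $T_R\to\infty$. \qed

\begin{prop}\label{conv}
Let $\alpha\in((p-2)/p,1)$. Assume that \eqref{ge1} with $s=0$ is true for the solutions to \eqref{ple} with non-negative, Lipschitz, compactly supported data. Then every ancient solution with growth $\gamma<1/\alpha$ is constant, that is, $\alpha_*\le\alpha$. If the assumption is made for radial data only, then every radial ancient solution with growth $\gamma<1/\alpha$ is constant.
\end{prop}

\pf{Proof} For fixed $t\le0$ and large $R$, the functions of Lemma~\ref{app} satisfy
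$$\|\nabla(u_R^\alpha)(t)\|_\infty\le CR^{\gamma(p\alpha+2-p)/p}\,T_R^{-1/p}=CR^{\alpha\gamma-1+\delta/p}.$$
This tends to zero if $\delta$ is small. So $\nabla U=0$ and $U$ is constant. \qed

\medskip
Combining Propositions~\ref{main} and~\ref{conv}, we obtain
\begin{equation}\label{imp}
\cS_\theta=\emptyset\quad\Longrightarrow\quad\alpha_*\le1-\theta.
\end{equation}

\pf{Proof of Theorem~\ref{th2}} Let $0<\theta<1-\alpha_*$ and $\gamma:=1/(1-\theta)$, and suppose that $U\in\cS_\theta$. For $R\ge1$ the solutions $R^{-\gamma}U(R^\sigma t,Rx)$ obey the same gradient bound as $U$ and are at most $1$ at the origin. By Lemma~\ref{comp} they are uniformly bounded in $[-1,0]\times B_1$. Lemma~\ref{app} then gives $U(t,x)\le U(0,x)\le(1+|x|)^\gamma$. As $\gamma<1/\alpha_*$ and $U$ is not constant, this is impossible. Thus $\cS_\theta=\emptyset$.

By \cite[Theorem~1.1]{BL}, the solution to \eqref{vhj} is a Lipschitz solution in $[s',t]\times\RR^N$ for $s'>s\ge0$, and it is bounded there by $\|u(s)\|_\infty$. We apply Proposition~\ref{main} with $\theta=1-\alpha$ or $\theta=1-\beta$ and let $s'\to s$. This gives \eqref{ge1} and \eqref{ge2}.

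Conversely, suppose that \eqref{ge1} holds for some $\alpha<\alpha_*$. Increasing $\alpha$, we may assume that $(p-2)/p<\alpha<\alpha_*$. Being invariant under \eqref{sc}, the estimate is true with the same constant for \eqref{El} with any $\lambda>0$ and Lipschitz data. By (F2) it is true for $\lambda=0$, which contradicts Proposition~\ref{conv}. \qed

\section{Upper bounds for $\alpha_*$}\label{s4}

\begin{prop}\label{up1}
We have $\cS_\theta=\emptyset$ for $\theta<\theta_p$, so that $\alpha_*\le\alpha_p$. If $N\ge2$ then $\alpha_*<\alpha_p$.
\end{prop}

\pf{Proof} Let $U\in\cS_\theta$ and $f:=\theta\ln$. Then $P\le0=P(0,0)$, so that $\nabla P=0$ and $\LL P\ge0$ at the origin. Since $f''+f'^2/\theta_p=\theta(\theta/\theta_p-1)U^{-2}$, \eqref{b2} forces $\theta\ge\theta_p$.

Let now $N\ge2$ and $\theta=\theta_p$. By \eqref{b2} and the strong maximum principle, $P$ vanishes in a small backward cylinder, and so does the square in \eqref{b2}. There, $v:=U^{1-\theta}/(1-\theta)$ satisfies $|\nabla v|=1$, hence $D^2v\,n=0$, and
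$$D^2v=\frac kv\,\Pi,\qquad k:=\frac{(p-2)\theta}{2(1-\theta)}\in(0,1/2].$$
Therefore
$$0=\tfrac12\Delta|\nabla v|^2=|D^2v|^2+\nabla v\cdot\nabla\Delta v=(N-1)(k^2-k)v^{-2}<0.$$
So $\cS_{\theta_p}=\emptyset$. By Lemma~\ref{comp}, the set of $\theta$ with $\cS_\theta\ne\emptyset$ is closed in $(0,1/(p-1)]$. As $\theta_p<1/(p-1)$, we have $\cS_\theta=\emptyset$ for some $\theta>\theta_p$, and we conclude by \eqref{imp}. \qed

\medskip
The dimension does not appear in \eqref{b1}. To make use of this inequality we estimate $|\nabla u|^p/u$ and $\partial_tu$ simultaneously.

\begin{prop}\label{up2}
For every $N\ge1$ we have $\alpha_*<(p-1)/p$.
\end{prop}

\pf{Proof} Let $u_0\in\mathcal{BC}^\infty(\RR^N)$ with $0<\inf u_0\le u_0\le1$. The classical solution $u_\varepsilon$ to \eqref{Ee} with these data takes its values in $[\inf u_0,1]$ and has bounded first derivatives. It converges to the solution to \eqref{ple} as $\varepsilon\to0$. Put
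$$K_j(u_0,T,\varepsilon):=\sup_{(0,T]\times\RR^N}t\,u_\varepsilon^{-1/j}\max\Big\{\partial_tu_\varepsilon,\frac{|\nabla u_\varepsilon|^p}{u_\varepsilon}\Big\}<\infty.$$
We claim that, for some integer $j\ge p$, $\liminf_{\varepsilon\to0}K_j\le j$ for all $u_0$ and $T$. This gives $t|\nabla u|^p\le j\,u^{1+1/j}$ in the limit. By scaling and uniform approximation of the data, Proposition~\ref{conv} then applies with $\alpha=(p-1-1/j)/p$, and the result follows. Assume that the claim is false.

\smallskip\noindent\textbf{Step 1: rescaling.} For each $j\ge p$ there are $u_{0,j}$ and $T_j$ with $K_j>j$ for all small $\varepsilon$. Choose a point $(t_j,x_j)$ where the supremum is attained up to the factor $1-1/j$. At this point define
$$h:=u_\varepsilon,\qquad G^p/h:=\max\{\partial_tu_\varepsilon,|\nabla u_\varepsilon|^p/u_\varepsilon\}.$$
Then $G^p\ge(\inf u_{0,j})^2/T_j$ whatever $\varepsilon$ is, so we may take $\varepsilon$ so small that $\varepsilon_j:=\varepsilon/G\le1/j$. Moreover $\tau_j:=t_jG^p/h^2\ge j-1$. With $c_j$ as in \eqref{cj}, the function $v_j$ given by \eqref{sc} satisfies $v_j(0,0)=1$ and
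\begin{equation}\label{u1}
\max\{\partial_tv_j,|\nabla v_j|^p/v_j\}\le c_j(t)\,v_j^{1/j},
\end{equation}
and the left-hand side equals $1$ at the origin. By Lemma~\ref{comp}, a subsequence converges to an ancient solution $U$ with $U(0,0)=1$, $|\nabla U|^p\le U$, and $\partial_tU\le1$.

If $|\nabla U(0,0)|=1$, then $P=\ln|\nabla U|-p^{-1}\ln U$ has a maximum at the origin. Since $\Delta_pU=\partial_tU\le1$, \eqref{b1} gives there
$$0\le\LL P\le-\frac{(p-1)^2}{p^2}+\frac{p-2}p=-\frac1{p^2}.$$
So $|\nabla U(0,0)|<1$, and therefore $\partial_tv_j(0,0)=1$ for large $j$.

\smallskip\noindent\textbf{Step 2: $\partial_tU=1$ at a point where $\nabla U\ne0$.} Let $Q:=[-1,0]\times\overline B_1$ and
$$g_j:=(\varepsilon_j^2+|\nabla v_j|^2)^{1/2},\qquad X_j:=g_j^{p-2}|D^2v_j|.$$
Let $\LL_j=\partial_t-\operatorname{div}(A_j\nabla\,\cdot)$ be the linearization of \eqref{Ee} at $v_j$. It annihilates $\partial_tv_j$ and $\nabla v_j$. In $Q$ we have
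$$g_j\le C,\quad g_j^{p-2}I\le A_j\le CI,\quad|\nabla A_j|\le CX_j/g_j,\quad|\partial_tv_j|\le CX_j.$$
As $p-1>1$, the Hessian of $\xi\mapsto(\varepsilon_j^2+|\xi|^2)^{(p-1)/2}$ at $\nabla v_j$ is at least $c\,g_j^{p-3}I$. Consequently,
$$\LL_j(g_j^{p-1})\le-cX_j^2/g_j,\qquad|\LL_j(|x|^2-t)|\le C(1+X_j/g_j).$$
Where $\partial_tv_j\ge1/2$ we have $X_j\ge c$, and so $1+X_j/g_j\le CX_j^2/g_j$. Hence there is $\delta>0$, independent of $j$, such that $\psi_j:=g_j^{p-1}-\delta(|x|^2-t)$ satisfies $\LL_j\psi_j<0$ at these points of $Q$.

By \eqref{u1}, $\omega_j:=\max_Q\partial_tv_j-1\ge0$ tends to zero. Put $\eta_j:=\sqrt{\omega_j}+1/j$. The maximum of $\partial_tv_j+\eta_j\psi_j$ over $Q$ is at least $1$, as the value at the origin shows. At a maximum point we thus have $\partial_tv_j\ge1-C\eta_j\ge1/2$, so this point lies on the parabolic boundary of $Q$. There $|x|^2-t\ge1$, whence $g_j^{p-1}\ge\delta-\omega_j/\eta_j$. These points accumulate at some $(t_*,x_*)$ with $|\nabla U(t_*,x_*)|^{p-1}\ge\delta$. The convergence is smooth near $(t_*,x_*)$ by (F1), so $\partial_tU(t_*,x_*)=1$.

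\smallskip\noindent\textbf{Step 3: conclusion.} Suppose that $\partial_tU=1$ and $\nabla U\ne0$ at some point. The strong maximum principle for $\partial_tU$ gives $\partial_tU=1$ in a small backward cylinder, in which $\nabla U$ is then independent of time. Hence the set of $t\le t_*$ such that $\partial_tU=1$ and $\nabla U=\nabla U(t_*,x_*)$ on $[t,t_*]\times\{x_*\}$ is relatively open. It is closed by (F1). It follows that $U(t,x_*)=U(t_*,x_*)+t-t_*$ for all $t\le t_*$, which contradicts $U\ge0$. \qed

\section{Focusing solutions}\label{s5}

We write $r=|x|$ and regard radial functions as functions of $r$. By \eqref{foc}, $V(0,r)=cr^{\gamma_f}$ with $c>0$, and Lemma~\ref{app} applies to $V$. Thus $\partial_tV\ge0$, which by self-similarity reads
\begin{equation}\label{f1}
r\,\partial_rV\ge\gamma_fV.
\end{equation}
In particular $V$ is smooth where it is positive. Since $V(t,r)\le V(0,r)$, it has growth $\gamma_f$, and $\alpha_f\le\alpha_*$.

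\pf{Proof of Theorem~\ref{th3}} In view of Propositions~\ref{up1} and~\ref{up2}, only \eqref{expo} remains to be proved. Put
$$m:=p-1,\quad m':=\frac m{m-1},\quad p':=\frac pm,\quad d:=\frac N{p'},\quad\gamma_f=:p'(1+\mu).$$
Since $p'<\gamma_f\le m'$, we have $0<\mu\le1/(m^2-1)$. Also $1/p'-\alpha_f\le\mu$.

We use the variable $y:=N^{-1/m}r^{p'}/p'$, which is related to the radial equivalence with the porous medium equation \cite{ISV}. With $w:=\partial_yV$, we have $\Delta_pV=w^m+(y/d)\,\partial_y(w^m)$. At the time $t=-\nu p'$, \eqref{foc} therefore gives
\begin{equation}\label{f2}
w^m+\frac yd\,(w^m)'=yw-(1+\mu)V.
\end{equation}
This equation is invariant under $V\mapsto\ell^{-m'}V(\ell\,\cdot)$, so we may assume that $V>0$ exactly for $y>1$. There $w>0$ by \eqref{f1}. Setting $\phi:=(w^m)'$ and $z:=w^{m-1}$ and differentiating, we find
\begin{equation}\label{f3}
\phi'+\Big(\frac{d+1}y-\frac d{mz}\Big)\phi=-\frac{d\mu w}y<0.
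\end{equation}
If $\phi\le0$ at some point, then $\phi<0$ afterwards and $w$ is bounded. This is impossible, because $V\ge cy^{1+\mu}$ for large $y$ by \eqref{f1}. So $\phi>0$, $w$ increases, and $V\le(y-1)w$. Then \eqref{f2} yields $\phi\le dw$ and $z+m'yz'/d\ge1-\mu(y-1)$. Integrating the latter inequality, we get
\begin{equation}\label{f4}
z(y)\ge\big(1-\mu(y-1)\big)\big(1-y^{-d/m'}\big),\qquad y>1.
\end{equation}

Fix $y_1\in(1,m)$ and put
$$E(y):=(y/y_1)^{d+1}\exp\Big(-\frac{d\,(y-y_1)}{m\,z(y_1)}\Big).$$
By \eqref{f3} and the monotonicity of $w$ and $z$, $(E\phi)'\le-d\mu\,w(y_1)E/y$ for $y\ge y_1$. Since $\phi>0$ and $\phi(y_1)\le d\,w(y_1)$, we obtain
$$\mu\int_{y_1}^\infty E(y)\,\frac{dy}y\le1.$$
We keep only the integral over $[m,m+1/d]$, use \eqref{f4}, and let first $d\to\infty$ and then $y_1\to1$. This gives $\limsup d^{-1}\ln\mu\le-\ln m+1-1/m$, which is \eqref{expo}. \qed

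\medskip
For later use we record that, with $b:=(p-2)/(p-1)$ and some $c=c(p,N)>0$,
\begin{equation}\label{f5}
\partial_r(V^b)\ge c\,r^{b\gamma_f-1}\qquad\text{in }\{V>0,\ t<0\}.
\end{equation}
By self-similarity it suffices to check this at one time. Away from the interface it follows from \eqref{f1}. Near the interface, $(\partial_rV^b)^m$ is comparable with $w^m/V\ge z/(y-1)$, which is bounded below by \eqref{f4}.

\section{Radially symmetric initial data}\label{s6}

We begin with two standard comparison tools.

\begin{lem}\label{prop}
There are $a_1,a_2>0$ depending only on $p$ and $N$ such that, for $R,\tau>0$:
\begin{itemize}
\item[(i)] If a solution $u\ge0$ to \eqref{El} vanishes on $\{t_0\}\times B_R$ and $u\le a_1(R^p/\tau)^{1/(p-2)}$ in $[t_0,t_0+\tau]\times B_R$, then $u=0$ in $[t_0,t_0+\tau]\times B_{R/2}$.
\item[(ii)] Let $u$ be a solution as in (F2) or (F3), with $\lambda$ small enough in terms of $p,q,N,R,\tau$. If $u(t_0,x)\ge a_2(R^p/\tau)^{1/(p-2)}$ for $|x|\ge R$, then $u(t_0+\tau,0)>0$.
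\end{itemize}
\end{lem}

\pf{Proof} For (i), let $|x_0|<R/2$ and compare $u$ in $B(x_0,R/2)$ with the solution $c\,(|x-x_0|^p/(t_0+2\tau-t))^{1/(p-2)}$ to \eqref{ple}. For (ii), let $|x_0|=2R$ and take the Barenblatt solution centred at $x_0$ whose support has radius $R$ at time $t_0$ and $3R$ at time $t_0+\tau$. Its height at time $t_0$ defines $a_2$. Then apply (F2) or (F3). \qed

\begin{lem}\label{sturm}
Let $u$ and $v$ be radial solutions to \eqref{ple} in $[t_0,t_1]\times\RR^N$, and let $\rho>0$ be continuous on $[t_0,t_1]$. Let $\Gamma$ be the path going from $(t_0,0)$ to $(t_0,\rho(t_0))$ and then along $r=\rho(t)$. Assume that no point of $\Gamma$ where $u>v$ precedes a point where $u<v$. If $u(t_1,r_1)>v(t_1,r_1)$, then $u(t_1,r)\ge v(t_1,r)$ for $r_1\le r\le\rho(t_1)$.
\end{lem}

\pf{Proof} Every component $\Omega$ of $\{u\ne v\}$ in $\{t_0\le t\le t_1,\ 0\le r\le\rho(t)\}$ meets $\Gamma$. Indeed, otherwise $(|u-v|-\epsilon)_+\mathbf 1_\Omega$ is an admissible test function for the difference of the equations, and it vanishes for every $\epsilon>0$. If $u<v$ at $(t_1,r_2)$ with $r_2>r_1$, there are thus disjoint paths from $(t_1,r_1)$ and $(t_1,r_2)$ to $\Gamma$, along which $u>v$ and $u<v$ respectively. By planarity the end of the first precedes that of the second, a contradiction. \qed

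\begin{prop}\label{rl}
A radial ancient solution $U$ with growth $\gamma<\gamma_f$ is constant.
\end{prop}

\pf{Proof} By \eqref{mono}, $\Delta_pU\ge0$, so that $\partial_rU\ge0$. Also by \eqref{mono}, $r^{(N-1)/(p-1)}\partial_r(U^b)$ is non-decreasing in $r$ where $U>0$. Hence
\begin{equation}\label{r1}
\partial_r(U^b)(t,r)\le C\,U^b(t,2r)/r\le Cr^{b\gamma-1},\qquad r\ge1,\ t\le0.
\end{equation}
By (F3), $V$ extends to a radial solution for all $t\in\RR$, non-decreasing in time. Lemma~\ref{prop}(ii) with small $R$ shows that $V(1,0)>0$. Fix $t_1\le0$, $\epsilon>0$, and $a$ with $aV(1,0)>U(t_1,0)$, and consider the solution
$$W(t,r):=aV\big(1+a^{p-2}\epsilon^p(t-t_1),\,\epsilon r\big).$$
For very negative $t_0$, $W(t_0)$ vanishes exactly on an interval $[0,R_0]$, and $R_0\to\infty$ as $t_0\to-\infty$. By \eqref{f5} and \eqref{r1} we can fix $t_0$ such that $(W^b-U^b)(t_0)$ increases on $[R_0,\infty)$. For every large constant $\rho$ we also have $W(t,\rho)\ge W(t_0,\rho)>U(t,\rho)$ on $[t_0,t_1]$.

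Since $W(t_1,0)>U(t_1,0)$, Lemma~\ref{sturm} gives $U(t_1,r)\le aV(1,\epsilon r)$ for all $r$. Letting $\epsilon\to0$ and then $aV(1,0)\to U(t_1,0)$, we obtain $U(t_1,r)\le U(t_1,0)$. So $\nabla U=0$. \qed

\medskip
The estimate \eqref{ge2} is not invariant under \eqref{sc}, so its failure has to be shown for the equation with absorption itself. Let $\mathcal K_\lambda$ be the set of solutions to \eqref{El} in $[0,1]\times\RR^N$, as in (F2), which are radial, non-decreasing in $r$, and satisfy
$$u(0,r)=0\ \text{ for }r\le1,\qquad u(t,0)=0\ \text{ for }t\le1.$$

\begin{lem}\label{hole}
Let $q<p$. There is $c_0>0$ such that, for each $\delta\in(0,1/4)$ and all sufficiently small $\lambda$ (depending on $\delta$), every $u\in\mathcal K_\lambda$ satisfies $u(1-\delta,r)=0$ for $r\le c_0\delta^\nu$.
\end{lem}

\pf{Proof} Let $u_j\in\mathcal K_{\lambda_j}$ with $\lambda_j\to0$. It suffices to prove the conclusion along a subsequence, with $c_0=c_0(p,N)$.

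\smallskip\noindent\textbf{Step 1: compactness.} Given $R>0$ and $\tau\in(0,1)$, Lemma~\ref{prop}(ii) gives $u_j\le a_2(R^p/\tau)^{1/(p-2)}$ in $[0,1-\tau]\times B_R$ for large $j$. By Lemma~\ref{prop}(i), $u_j(t_0)=0$ in $B_{1/2}$ for some $t_0=t_0(p,N)\in(0,1/2]$. As $q<p$, the $u_j$ are locally equi-H\"older in $(0,1)\times\RR^N$ \cite[Ch.~III]{DB}. The energy estimate for subsolutions to \eqref{ple} bounds $\nabla u_j$ in $L^p_{loc}$, so $\lambda_j|\nabla u_j|^q\to0$ in $L^1_{loc}$.

Pass to a locally uniformly convergent subsequence. Testing the difference of two equations with $u_j-u_k$ times a cut-off shows that the gradients converge in $L^p_{loc}$. The limit $u$ thus solves \eqref{ple} in $[t_0,1)\times\RR^N$. It is radially non-decreasing and vanishes on $\{r=0\}$ and on $\{t_0\}\times B_{1/2}$.

\smallskip\noindent\textbf{Step 2: monotonicity along slow curves.} We use a dilation argument in the spirit of \cite{CVW}. If $|x_0|=1/2\le|x|$ and $\ell\ge1$, then $|x_0+\ell(x-x_0)|\ge|x|$. Comparing the data at time $t_0$ and using (F3), we get
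$$u\big(t_0+\ell^p(t-t_0),\,x_0+\ell(x-x_0)\big)\ge u(t,x)$$
for all $x$, as long as the left-hand side is defined. So $u$ is non-decreasing along the curves $r=1/2-k(t-t_0)^{1/p}>0$, $k>0$. Where $r\le1/4$ these curves move inwards with speed at least $1/(4p)$. Since $\partial_ru\ge0$, the function $t\mapsto u(t,\rho(t))$ is non-decreasing whenever $0<\rho\le1/4$ and $|\rho'|\le1/(4p)$.

\smallskip\noindent\textbf{Step 3: comparison with $V$.} Near $(t,r)=(0,1/8)$, $V$ is smooth and $\partial_rV>0$, so its level curve through this point is a $\mathcal C^1$ graph $r=\rho_0(t)$. For $T\in(t_0,1)$ and $t\in[t_0,T]$ put
$$W(t,r):=\epsilon^{1/(p-2)}V(\epsilon(t-T),r),\qquad\rho(t):=\rho_0(\epsilon(t-T)).$$
We fix $\epsilon=\epsilon(p,N)$ so small that $\epsilon^\nu\le1/4$ and $\rho$ satisfies the conditions of Step~2. Then $u-W$ is non-positive on $\{t_0\}\times[0,\rho(t_0)]$ and non-decreasing along $r=\rho(t)$.

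Suppose that $u(t_1,r_1)>0$ with $t_1\in(t_0,1)$ and $r_1<(\epsilon(1-t_1))^\nu$. Choose $T\in(t_1,1)$ with $r_1<(\epsilon(T-t_1))^\nu$. Then $W(t_1)=0$ on $[0,r_1]$, and Lemma~\ref{sturm} gives $u(t_1)\ge W(t_1)$ on $[0,\rho(t_1)]$. The inequality persists along $r=\rho(t)$, so the comparison principle yields $u(T,r)\ge W(T,r)=cr^{\gamma_f}$ for $r\le1/8$. Since $\gamma_f<p/(p-2)$, Lemma~\ref{prop}(ii) with small $R$ gives $u((1+T)/2,0)>0$, a contradiction.

Hence $u_j\to0$ uniformly in $[t_0,1-\delta]\times B_R$ with $R:=(\epsilon\delta)^\nu$. Lemma~\ref{prop}(i) gives the result with $c_0=\epsilon^\nu/2$. \qed

\begin{prop}\label{bad}
Let $q<p$ and $\beta<\alpha_f$. There are $T>0$ and a radial solution $u$ to \eqref{vhj}, with bounded Lipschitz data, such that $\nabla(u^\beta)$ is unbounded in $[T/2,T]\times\RR^N$.
\end{prop}

\pf{Proof} Since $1<\gamma_f\le(p-1)/(p-2)$ and $q>1$, we can choose $\gamma\in(\gamma_f,1/\beta)$ so close to $\gamma_f$ that
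$$\sigma=p-(p-2)\gamma>0,\qquad\kappa:=\gamma-(\gamma-1)(p-q)>0.$$
As $1/\sigma>\nu$, there is $\delta\in(0,1/4)$ with $R:=\delta^{1/\sigma}\le c_0\delta^\nu$.

Solve \eqref{El} with data $\min\{(r-1)_+,1\}$, and let $[0,T_\lambda]$ be the largest interval on which the solution vanishes at $r=0$. By Lemma~\ref{prop}, $T_\lambda$ stays in a compact subset of $(0,\infty)$ as $\lambda\to0$. Replacing $u$ by $T_\lambda^{1/(p-2)}u(T_\lambda t,x)$, we obtain $u\in\mathcal K_\lambda$, for a new and arbitrarily small $\lambda>0$, such that $u(\cdot,0)$ does not vanish identically on any interval $[1,1+\eta]$. We take $\lambda$ so small that Lemma~\ref{hole} applies to it and to all smaller coefficients. By induction and \eqref{sc},
$$u_k(t,x):=R^{-k\gamma}u\big(1-\delta^k(1-t),R^kx\big)\quad\text{belongs to }\mathcal K_{\lambda R^{k\kappa}},\qquad k\ge0.$$
If $\nabla(u^\beta)$ were bounded for $t\in[1/2,1]$, we would have $u\le Cr^{1/\beta}$ there, and $u_k\to0$ uniformly in $[0,1]\times B_1$. By Lemma~\ref{prop}(i), $u(1)$ would vanish near the origin. By the same lemma, $u(\cdot,0)$ would vanish on some interval $[1,1+\eta]$, a contradiction. Finally, \eqref{sc} turns $\lambda$ into $1$. \qed

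\pf{Proof of Theorem~\ref{th4}} Let $0<\theta<1-\alpha_f$, so that $\theta<1/(p-1)$. If \eqref{m1} or \eqref{m2} failed for radial solutions, the proof of Proposition~\ref{main} would give $U\in\cS_\theta$ as a limit of functions which are radial about points $y_j$. If a subsequence of $(y_j)$ converges, $U$ is radial about its limit. It has growth $1/(1-\theta)<\gamma_f$, as in the proof of Theorem~\ref{th2}, and this contradicts Proposition~\ref{rl}. If $|y_j|\to\infty$, then $U$ depends on a single space variable. This contradicts Proposition~\ref{up1} for $N=1$, where $\theta_p=1/(p-1)$. The positive assertions now follow as in the proof of Theorem~\ref{th2}.

If \eqref{ge1} held for radial solutions with some $\alpha<\alpha_f$, the last paragraph of that proof and the radial form of Proposition~\ref{conv} would show that $V$ is constant, which is false.

Next let $\beta<(q-1)/q$, so that the power of $\|u(s)\|_\infty$ in \eqref{ge2} is negative. Take radial, Lipschitz, compactly supported data $u_0\not\equiv0$ and add a radial bump of height $M$ supported in a distant annulus. By finite propagation and uniqueness, the new solution coincides with $u$ near the support of $u$ for $t\le1$, if the annulus is far enough. Letting $M\to\infty$ in \eqref{ge2} would give $u(t)\equiv0$ for $0<t\le1$, which is absurd.

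Finally, if $(q-1)/q\le\beta<\alpha_f$, then $q<p$ by Theorem~\ref{th3}, and \eqref{ge2} fails by Proposition~\ref{bad}. \qed

\pf{Proof of Theorem~\ref{th1}} The conditions are sufficient by Theorem~\ref{th2} and Proposition~\ref{up2}. They are necessary by Theorem~\ref{th4}, since $\alpha_f\to(p-1)/p$ as $N\to\infty$ by \eqref{expo}. \qed

\appendix
\section{Proof of Lemma~\ref{bern}}

Differentiating \eqref{El} gives $\LL(\partial_ku)=0$. Let $H:=\Pi D^2u\,\Pi$. The Hessian of $\xi\mapsto|\xi|$ at $\nabla u$ is $\Pi/g$, and $A\ge g^{p-2}\Pi$, so $\LL g\le-g^{p-3}|H|^2$. Since $A\nabla u=(p-1)g^{p-2}\nabla u$, we also have $\LL u=-(p-2)\Delta_pu+\lambda(q-1)g^q$. By the chain rule,
$$\LL P\le-g^{p-4}|H|^2+A\nabla\ln g\cdot\nabla\ln g+(p-1)f''g^p+(p-2)f'\Delta_pu-\lambda(q-1)f'g^q.$$
Now $\nabla\ln g=f'\nabla u+\nabla P$. Hence, up to terms $\mathcal V\cdot\nabla P$,
$$A\nabla\ln g\cdot\nabla\ln g=(p-1)f'^2g^p,\qquad\Delta_pu=(p-1)f'g^p+g^{p-2}\operatorname{tr}H.$$
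The first identity gives \eqref{b1}. For \eqref{b2} we use both identities, \eqref{thp}, and
$$-|H|^2+(p-2)f'g^2\operatorname{tr}H=-\Big|H-\frac{p-2}2f'g^2\Pi\Big|^2+\frac{(N-1)(p-2)^2}4f'^2g^4.$$
\qed

\begin{thebibliography}{99}\small
\bibitem{AA} S.~B. Angenent and D.~G. Aronson, The focusing problem for the radially symmetric porous medium equation, Comm. Partial Differential Equations 20 (1995), 1217--1240.
\bibitem{At1} A. Attouchi, Gradient estimate and a Liouville theorem for a $p$-Laplacian evolution equation with a gradient nonlinearity, arXiv:1405.5896.
\bibitem{At2} A. Attouchi, Local regularity for quasi-linear parabolic equations in non-divergence form, Nonlinear Anal. 199 (2020), 112051.
\bibitem{BL} J.-Ph. Bartier and Ph. Lauren\c cot, Gradient estimates for a degenerate parabolic equation with gradient absorption and applications, J. Funct. Anal. 254 (2008), 851--878.
\bibitem{BC} Ph. B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.
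\bibitem{BAA} S.~I. Betel\'u, D.~G. Aronson, and S.~B. Angenent, Renormalization study of two-dimensional convergent solutions of the porous medium equation, Phys. D 138 (2000), 344--359.
\bibitem{BV} M.-F. Bidaut-V\'eron, Self-similar solutions of the $p$-Laplace heat equation: the case when $p>2$, arXiv:0902.2311.
\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao, and C. Scheven, Schauder estimates for parabolic $p$-Laplace systems, arXiv:2507.15722.
\bibitem{CVW} L.~A. Caffarelli, J.~L. V\'azquez, and N.~I. Wolanski, Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation, Indiana Univ. Math. J. 36 (1987), 373--401.
\bibitem{DB} E. DiBenedetto, Degenerate Parabolic Equations, Springer, 1993.
\bibitem{DH} E. DiBenedetto and M.~A. Herrero, On the Cauchy problem and initial traces for a degenerate parabolic equation, Trans. Amer. Math. Soc. 314 (1989), 187--224.
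\bibitem{EV} J.~R. Esteban and J.~L. V\'azquez, R\'egularit\'e des solutions positives de l'\'equation parabolique $p$-laplacienne, C. R. Acad. Sci. Paris S\'er. I 310 (1990), 105--110.
\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii, and M.-H. Sato, Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains, Indiana Univ. Math. J. 40 (1991), 443--470.
\bibitem{GV} O. Gil and J.~L. V\'azquez, Focusing solutions for the $p$-Laplacian evolution equation, Adv. Differential Equations 2 (1997), 183--202.
\bibitem{ISV} R.~G. Iagar, A. S\'anchez, and J.~L. V\'azquez, Radial equivalence for the two basic nonlinear degenerate diffusion equations, J. Math. Pures Appl. 89 (2008), 1--24.
\bibitem{LLYZ} S.-C. Lee, Y. Lian, H. Yun, and K. Zhang, Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity, arXiv:2503.04384.
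\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. II, Indiana Univ. Math. J. 56 (2007), 879--908.
\bibitem{Za} E. Zani, Phragm\'en--Lindel\"of theorems for parabolic equations of $p$-Laplacian-type, arXiv:2611.14392.
\bibitem{Zh} W. Zheng, Gradient estimate for $p$-heat equation on complete Riemannian manifold, arXiv:2611.22359.
\end{thebibliography}

\end{document}
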